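\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\FF}{\mathsf{FF}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathbf U}

\title{The Largest Temporal Logic with an Estimable Distance between Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every class of $\omega$-languages defines a distance between Markov chains. Daca, Henzinger, K\v{r}et\'insk\'y and Petrov asked for the largest specification language whose distance can be estimated from simulation runs. We answer this question for temporal logics with arbitrary $\omega$-regular future modalities. The border is drawn by one decidable pattern, which we call a fork. Among the logics closed under derivatives, the fork-free languages form the largest estimable one, and every logic not contained in it reproduces the total variation distance on slowed-down chains. For logics with finitely many modalities we obtain a decidable dichotomy without this closure assumption. In particular, LTL with arbitrarily nested $\F$ and $\G$ is estimable, and polynomially many traces suffice to learn a model that is accurate for all its formulae at once.
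\end{abstract}

\section{Introduction}

The transition probabilities of a Markov chain are usually measured or learned, so a model never agrees exactly with the system it describes. What matters in verification is how this disagreement affects the properties to be checked. For a class $\Lc$ of linear-time properties, the worst case is the \emph{linear distance} $\sup_{K\in\Lc}|\pr_1(K)-\pr_2(K)|$. When it is small, one chain can stand in for the other on every property in $\Lc$, even on properties chosen after the data were collected.

Daca, Henzinger, K\v{r}et\'insk\'y and Petrov~\cite{DHKP} studied which of these distances can be estimated when the chains are black boxes and only a lower bound on the transition probabilities is known. Estimation is impossible for the total variation distance and for linear temporal logic (LTL). It is possible for the trace distances, for automata of bounded size, and for Boolean combinations of $\F\G$ and $\G\F$ formulae. They left open the problem of characterizing the largest language for which the distance can be estimated and the smallest one for which it cannot.

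We solve this problem for temporal logics, that is, for classes of $\omega$-regular languages closed under Boolean connectives and nesting. Some closure is needed for the question to make sense, since any single $\omega$-regular language can be added to an estimable class. The answer depends on one pattern. A \emph{fork} of a property consists of a prefix $u$ and two words $x,y$ with the same first letter, such that on $u\{x,y\}^\omega$ the property is decided by the first choice between $x$ and $y$. The operators $\X$ and $\U$ have forks, while $\F$ and $\G$ have none.

We prove the following.
\begin{itemize}
\item The fork-free languages form a logic, and its distance is estimable. It is the \emph{largest} estimable logic closed under derivatives (the usual one-step unfolding of formulae). Membership is decidable, and the distance has an explicit formula.
\item Every logic closed under derivatives that is not fork-free defines the next operator on slowed-down chains, where its distance \emph{equals} the total variation distance. There is no smallest inestimable logic, but all of them fail for this one reason.
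\item For every finite set of $\omega$-regular modalities, it is decidable whether the logic they generate is estimable.
\item In the estimable cases it suffices to observe labels, given a bound on the number of states. Polynomially many traces yield both an estimate of the distance and a model that is accurate for all formulae simultaneously.
\end{itemize}
The polynomial bound concerns the number of traces, not their length or the running time. For arbitrary classes of measurable languages we show that, computability aside, estimability is the same as continuity in the transition probabilities.

\subsection{Related work}

In the white-box setting, the total variation distance can be approximated~\cite{CK}, although its strict threshold problem is undecidable~\cite{Kiefer}. It coincides with the distance of LTL and of the fragment with only $\X$~\cite{BBLM}. Its discontinuity is discussed in~\cite{JMLM} and underlies the negative result of~\cite{DHKP}. Continuity of the bisimilarity distance is studied in~\cite{FKPB}.

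In the black-box setting, the probability of one fixed LTL formula can be estimated by detecting bottom components on the fly~\cite{SMC}, and suitable learned models converge on each fixed formula~\cite{Mao}. Apart from~\cite{DHKP}, the closest work is that of Bazille, Genest, Jegourel and Sun~\cite{BGJS}. They show that no learning process is uniformly accurate for LTL, and give one that is uniformly accurate for the branching-time logic CTL. These results concern individual logics. We know of no earlier classification, and of no positive result for the full $(\F,\G)$ fragment of LTL.

Temporal logics with regular modalities go back to Wolper~\cite{Wolper}. Forbidden patterns are a standard way to characterize fragments of LTL~\cite{PW}, and Sin'ya~\cite{Sinya} characterizes a different zero--one law, for regular languages of finite words. We use the product construction and generic runs~\cite{CY,VV}, Fischer's presentation of sofic shifts~\cite{LM}, and minimum distance estimation~\cite{Yatracos,DL}.

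\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:frame} introduce chains, logics and forks. Section~\ref{sec:problem} states the problem and the main theorem. Its negative and positive parts are proved in Sections~\ref{sec:neg} and~\ref{sec:pos}. Section~\ref{sec:disc} treats arbitrary classes, concrete logics, decidability and a simple estimator, and Section~\ref{sec:concl} concludes. One routine reduction is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

An alphabet is any nonempty finite set; letters can always be coded by atomic propositions. Positions are counted from $0$. We write $w[i]$ for the letter at position $i$ and $w_{\ge i}$ for the suffix starting there. The \emph{derivative} of $K\subseteq\Sigma^\omega$ by $u\in\Sigma^*$ is $u^{-1}K=\{w\mid uw\in K\}$.

\begin{definition}[Markov chain]
A \emph{Markov chain} $\Mc=(S,\mathbf P,\mu,L)$ over $\Sigma$ consists of a finite set $S$ of states, a stochastic matrix $\mathbf P$, an initial distribution $\mu$, and a labelling $L:S\to\Sigma$.
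\end{definition}

A \emph{graph} is a finite directed graph with labelled states, each of which has a successor. The graph of $\Mc$ has the edges $s\to t$ with $\mathbf P(s,t)>0$. \emph{Paths} are finite and nonempty, \emph{runs} are infinite, and both may start in any state. The \emph{trace} $L(\rho)$ is the sequence of labels of $\rho$, and $\pr_\Mc(K)$ is the probability that the trace of a random run lies in $K$. For chains with the same graph, $\|\Mc-\Mc'\|$ is the largest total variation distance between corresponding rows of their matrices or between their initial distributions.

A state is \emph{recurrent} if it lies in a bottom strongly connected component (BSCC). We write $\theta_0$ for the first position at which a run is in a recurrent state, and call $\rho[0]\cdots\rho[\theta_0]$ the \emph{stem} of $\rho$. A run is \emph{generic} if it enters a BSCC and contains every path of that BSCC infinitely often. Almost every run is generic, and every path extends to a generic run. Genericity is unaffected by changing the labels or by adding or removing a prefix.

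Consider a chain with at most $m$ states whose nonzero transition probabilities are at least $p$. If a set of states is reachable from every state, then its hitting time $\tau$ satisfies
\begin{equation}\label{eq:hit}
\pr(\tau>jm)\le(1-p^m)^j\quad\text{for all } j,\qquad \Ex\tau\le mp^{-m}.
\end{equation}

Automata are deterministic and, unless stated otherwise, have Muller acceptance. We write $q\cdot u$ for the state reached from $q$ by reading $u$. The \emph{product} of a graph with an automaton has an edge $(s,q)\to(t,q\cdot L(s))$ for every edge $s\to t$ and automaton state $q$. A path or run has a unique \emph{lift} to the product once the first automaton state is chosen. A BSCC of the product is \emph{accepting} if its set of automaton states is. A \emph{loop} at $s$ is a path from $s$ whose last state has an edge to $s$. Loops at the same state can be concatenated.

\begin{lemma}\label{lem:sweep}
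For every automaton and recurrent state $s$, there is a loop $\sigma$ at $s$ whose lift from any $(s,q)$ enters a BSCC of the product and visits all its states. Hence the lift of a generic run enters a BSCC, and the trace is accepted if and only if that BSCC is accepting.
\end{lemma}
\begin{proof}
Start with the empty sequence and treat the automaton states one at a time. If $\sigma$ is the sequence built so far and $q$ is the next state, lift $\sigma$ from $(s,q)$, continue to a BSCC of the product, visit all its states, and return to a state with first component $s$. This is possible because $s$ is recurrent. Extending $\sigma$ by the projection of this continuation does not affect the states treated earlier. The second claim follows because a generic run contains such a loop infinitely often.
\end{proof}

\section{Framework for Logical Distances}\label{sec:frame}

\begin{definition}[$\Lc$-distance~\cite{DHKP}]
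For a class $\Lc$ of measurable languages,
\[\D_\Lc(\Mc_1,\Mc_2)=\sup_{K\in\Lc}|\pr_{\Mc_1}(K)-\pr_{\Mc_2}(K)|.\]
The class of all measurable languages gives the total variation distance $\D_{\mathsf{TV}}$.
\end{definition}

Nesting a formula inside another amounts to evaluating it at every position. For $K\subseteq\Gamma^\omega$ and $f:\Sigma^\omega\to\Gamma$, we therefore put
\[K[f]=\{w\in\Sigma^\omega\mid f(w_{\ge0})f(w_{\ge1})f(w_{\ge2})\cdots\in K\}.\]
If $K$ and all fibres $f^{-1}(c)$ are $\omega$-regular, then so is $K[f]$, by definability in monadic second-order logic.

\begin{definition}[Logic]
A \emph{logic} $\Lc$ assigns to each alphabet $\Sigma$ a class $\Lc(\Sigma)$ of $\omega$-regular languages such that
\begin{itemize}
\item $\Lc(\Sigma)$ is a Boolean algebra containing $a\Sigma^\omega$ for every $a\in\Sigma$;
\item if $K\in\Lc(\Gamma)$ and all fibres of $f:\Sigma^\omega\to\Gamma$ are in $\Lc(\Sigma)$, then $K[f]\in\Lc(\Sigma)$.
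\end{itemize}
It is \emph{closed under derivatives} if $K\in\Lc(\Sigma)$ implies $u^{-1}K\in\Lc(\Sigma)$ for all $u\in\Sigma^*$. For chains over $\Sigma$, the distance $\D_\Lc$ is that of $\Lc(\Sigma)$.
\end{definition}

\begin{example}[Modalities]
A $d$-ary \emph{modality} is an $\omega$-regular language $K$ over $\{0,1\}^d$. The formula $K(\varphi_1,\dots,\varphi_d)$ denotes $K[f]$, where $f$ lists the truth values of the $\varphi_j$. For instance, $\F$ is $0^*1\{0,1\}^\omega$ and $\X$ is $\{0,1\}1\{0,1\}^\omega$. The formulae built from letters, Boolean connectives and modalities $K_1,\dots,K_r$ define a logic $\TL(K_1,\dots,K_r)$, which contains each $K_i$.
\end{example}

\begin{example}[Fragments of LTL]
LTL and its fragments $\LTL(\F,\G)$, $\LTL(\X)$ and $\LTL(\U)$ are logics. They are closed under derivatives by the expansion laws, such as $a^{-1}(\F\varphi)=a^{-1}\varphi\cup\F\varphi$.
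\end{example}

\begin{definition}[Fork]
A \emph{fork} of $K\subseteq\Sigma^\omega$ is a triple $(u,x,y)$ with $u\in\Sigma^*$ and $x,y\in\Sigma^+$ such that $x[0]=y[0]$,
\[ux\{x,y\}^\omega\subseteq K\qquad\text{and}\qquad uy\{x,y\}^\omega\cap K=\emptyset.\]
It is \emph{initial} if $u$ is empty. We write $\FF$ for the class of \emph{fork-free} $\omega$-regular languages.
\end{definition}

Thus $K$ is fork-free if and only if none of its derivatives has an initial fork. Replacing $x,y$ by $xy,yx$, we may always assume that $|x|=|y|\ge2$.

\begin{example}
The modality $\X$ has the initial fork $x=01$, $y=00$. The formula $a\,\U\,b$ has the initial fork $x=ab$, $y=ac$. The modality $\F$ has no fork, because $u(xy)^\omega$ and $u(yx)^\omega$ contain the same letters.
\end{example}

\section{Problem Statement}\label{sec:problem}

We study the problem posed in~\cite{DHKP}.

\medskip
\noindent\framebox[\linewidth]{\parbox{0.95\linewidth}{
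We may simulate two unknown chains $\Mc_1,\Mc_2$ from their initial distributions, as often and for as many steps as we wish. We are given a lower bound $p>0$ on their nonzero transition probabilities, and numbers $\alpha,\delta\in(0,1)$. We must stop almost surely and output an interval of length at most $\delta$ that contains $\D_\Lc(\Mc_1,\Mc_2)$ with probability at least $1-\alpha$.}}
\medskip

With \emph{state access}, a simulation reveals states and their labels. With \emph{trace access}, it reveals only labels, and we are also given a bound $n$ on the number of states. A \emph{procedure} is any measurable sampling strategy with an output rule, and an \emph{algorithm} is a computable procedure. We call $\Lc$ \emph{estimable} if, for every alphabet, an algorithm with state access solves the problem.

Our negative results hold for all procedures, even if they have state access and know the graph. Our algorithms need only trace access, which by Lemma~\ref{lem:explore} in the appendix also gives algorithms with state access and no bound $n$.

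\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] If some language of a logic $\Lc$ has an initial fork, then $\Lc$ is not estimable.
\item[(b)] $\FF$ is an estimable logic closed under derivatives. It contains every estimable logic that is closed under derivatives.
\item[(c)] $\TL(K_1,\dots,K_r)$ is estimable if and only if no $K_i$ has an initial fork.
\end{enumerate}
It is decidable whether a given $\omega$-regular language has a fork, and whether it has an initial fork.
\end{theorem}

Part (a) is Theorem~\ref{thm:neg}, and it implies the maximality in (b) and one direction of (c). The rest follows from Lemma~\ref{lem:logic} and Theorems~\ref{thm:alg} and~\ref{thm:dec}.

\section{Inestimability: Logics with forks}\label{sec:neg}

Call $\D_\Lc$ \emph{continuous} if $\D_\Lc(\Mc,\Mc_j)\to0$ whenever all $\Mc_j$ have the graph of $\Mc$ and $\|\Mc-\Mc_j\|\to0$. The next lemma is the argument of~\cite[Theorem~1]{DHKP} in general form.

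\begin{lemma}\label{lem:disc}
If $\D_\Lc$ is not continuous, then no procedure estimates it.
\end{lemma}
\begin{proof}
Take $\delta\in(0,1)$ and chains $\Mc_j\to\Mc$ with the same graph and $\D_\Lc(\Mc,\Mc_j)>\delta$. Choose $p$ valid for all of them, and let $\alpha=1/3$. On input $(\Mc,\Mc)$, a correct procedure outputs an interval containing $0$ with probability at least $2/3$. So for some $T$, with probability at least $1/2$ it does so after observing at most $T$ states. Couple the observations one by one. On input $(\Mc,\Mc_j)$ the same event then has probability at least $1/2-T\|\Mc-\Mc_j\|$, which exceeds $\alpha$ for large $j$. On this event the output is wrong.
\end{proof}

The \emph{slowed-down chain} $\Mc^{(\ell)}$ stays in each state of $\Mc$ for $\ell$ steps and displays a clock. Its states are the pairs $(s,c)\in S\times\mathbb Z_\ell$, labelled $(L(s),c)$. It starts with $c=0$ and $s$ distributed as $\mu$. It moves from $(s,c)$ to $(s,c+1)$ if $c<\ell-1$, and from $(s,\ell-1)$ to $(t,0)$ with probability $\mathbf P(s,t)$. Its trace is distributed as $e(w)$, where $w$ is the trace of $\Mc$ and
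\[e(w)[t]=\big(w[\lfloor t/\ell\rfloor],\ t\bmod\ell\big).\]

\begin{theorem}\label{thm:neg}
Suppose that a language of the logic $\Lc$ has an initial fork with $|x|=|y|=\ell$. Then, for all chains $\Mc_1,\Mc_2$ over a common alphabet,
\[\D_\Lc\big(\Mc_1^{(\ell)},\Mc_2^{(\ell)}\big)=\D_{\mathsf{TV}}(\Mc_1,\Mc_2).\]
In particular, no procedure estimates $\D_\Lc$.
\end{theorem}
\begin{proof}
Let $K$ be the language with the fork. Let $E$ be the set of all suffixes of the words $e(w)$, $w\in\Sigma^\omega$, and fix $a\in\Sigma$. By induction on $k$ we construct $\Phi_k\in\Lc(\Sigma\times\mathbb Z_\ell)$ such that, for all $v\in E$,
\[v\in\Phi_k\iff\text{the first component of } v[k]\text{ is } a.\]
The language $\Phi_0$ only tests the first letter. Given $\Phi_k$, define the \emph{offset} of a word $v$ as $o(v)=(c+k+1)\bmod\ell$, where $c$ is the clock in $v[0]$. Put
\[f(v)=\begin{cases}x[o(v)]&\text{if }v\in\Phi_k,\\ y[o(v)]&\text{otherwise.}\end{cases}\]
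The fibres of $f$ and the language $O=\{v\mid o(v)=0\}$ belong to $\Lc$. Hence so does
\[\Phi_{k+1}=(O\cap K[f])\cup(\Phi_k\setminus O).\]

Let $v\in E$, and let $\beta_t$ be the truth value of $v_{\ge t}\in\Phi_k$. We must show that $v\in\Phi_{k+1}$ exactly when $\beta_1$ holds. The first components of $v[t+k]$ and $v[t+k+1]$ can differ only if the clock at position $t+k+1$ is $0$. Therefore
\begin{equation}\label{eq:block}
\beta_{t+1}=\beta_t\quad\text{unless}\quad o(v_{\ge t})=0.
\end{equation}
This settles the case $v\notin O$.

Now let $v\in O$. The positions $j\ell,\dots,j\ell+\ell-1$ have offsets $0,\dots,\ell-1$. By~\eqref{eq:block}, $\beta_t$ is constant on all but the first of them. At the first one, the value of $\beta_t$ is irrelevant to $f$, because $x[0]=y[0]$. So on these positions $f$ spells $x$ if $\beta_{j\ell+1}$ holds, and $y$ otherwise. The word $f(v_{\ge0})f(v_{\ge1})\cdots$ thus lies in $x\{x,y\}^\omega$ if $\beta_1$ holds, and in $y\{x,y\}^\omega$ otherwise. By the fork property, $v\in K[f]$ exactly when $\beta_1$ holds.

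Since $e(w)\in\Phi_{i\ell}$ if and only if $w[i]=a$, every clopen subset of $\Sigma^\omega$ has the form $e^{-1}(K')$ with $K'\in\Lc$. Every measurable set can be approximated by clopen sets under two given measures simultaneously. This proves ``$\ge$'', and ``$\le$'' holds because $e$ is measurable.

Finally, let $\mathcal C_\tau$ be the two-state chain that emits independent letters, $b$ with probability $1/2+\tau$ and $a$ otherwise. For $0<\tau<1/2$, the law of large numbers gives $\D_{\mathsf{TV}}(\mathcal C_0,\mathcal C_\tau)=1$. The chains $\mathcal C_\tau^{(\ell)}$ have the same graph and converge to $\mathcal C_0^{(\ell)}$ as $\tau\to0$, so Lemma~\ref{lem:disc} applies.
\end{proof}

\section{Estimability: Logics without forks}\label{sec:pos}

We first show that the absence of forks is a zero--one law (Section~\ref{ssec:zo}), and determine exactly what fork-free languages can say about a run (Section~\ref{ssec:fate}). It follows that the distance is Lipschitz and computable (Section~\ref{ssec:stop}), which leads to the algorithm (Section~\ref{ssec:alg}).

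\subsection{A zero--one law}\label{ssec:zo}

\begin{definition}
A language $K$ is \emph{settled} if, for every graph and recurrent state $s$, the traces of the generic runs from $s$ are either all in $K$ or all outside $K$.
\end{definition}

\begin{lemma}\label{lem:zo}
An $\omega$-regular language is settled if and only if it has no initial fork. Hence it is fork-free if and only if all its derivatives are settled.
\end{lemma}
\begin{proof}
Given an initial fork $x,y$ of $K$, take the graph consisting of two loops with traces $x$ and $y$ that share only their first state. From that state, a generic run starting with the first loop has its trace in $K$, and one starting with the second loop does not.

Conversely, let $\rho,\rho'$ be generic runs from a recurrent state $s$ with $L(\rho)\in K$ and $L(\rho')\notin K$. By Lemma~\ref{lem:sweep}, their lifts to the product with an automaton for $K$ enter an accepting BSCC $C$ and a rejecting BSCC $C'$, respectively. Choose prefixes $\pi,\pi'$ of $\rho,\rho'$ that are loops at $s$ and whose lifts have already entered $C,C'$. With the loop $\sigma$ of Lemma~\ref{lem:sweep}, put $x=L(\pi\sigma)$ and $y=L(\pi'\sigma)$. Both words start with $L(s)$.

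Each word of $x\{x,y\}^\omega$ is the trace of a run that begins with $\pi$ and contains $\sigma$ infinitely often. The lift of this run stays in $C$ and visits all of $C$ infinitely often, so the word is in $K$. In the same way, no word of $y\{x,y\}^\omega$ is in $K$.
\end{proof}

\begin{lemma}\label{lem:logic}
$\FF$ is a logic closed under derivatives.
\end{lemma}
\begin{proof}
The property that all derivatives are settled holds for $a\Sigma^\omega$, and is preserved by Boolean operations and derivatives. Suppose that $K$ and the fibres of $f$ have this property. Fix a word $u$ and a state $s$ of a BSCC $B$, and let $\rho$ range over the generic runs from $s$.

The fibres are settled, so $f(L(\rho_{\ge i}))=\lambda(\rho[i])$ for a labelling $\lambda$ of $B$ that does not depend on $\rho$. Their derivatives are settled, so the values $f(u_{\ge j}L(\rho))$ for $j<|u|$ form a word $v$ that does not depend on $\rho$. Hence $uL(\rho)\in K[f]$ if and only if $\lambda(\rho)\in v^{-1}K$. The latter is independent of $\rho$, since $v^{-1}K$ is settled and $\rho$ is generic in $B$ relabelled by $\lambda$.
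\end{proof}

\subsection{The fate of a run}\label{ssec:fate}

By Lemma~\ref{lem:zo}, a fork-free language depends on a generic run only through its stem and the BSCC it enters. To compute the distance, we need to know when two runs, possibly in different graphs, cannot be told apart.

For a BSCC $B$, let $R_B$ be the set of traces of its paths. This regular language consists of the nonempty words that occur infinitely often in the trace of any generic run entering $B$. We present $R=R_B$ by a deterministic graph, following Fischer (see~\cite[Section~3.3]{LM}).

Let $B\cdot w$ be the set of last states of the paths in $B$ with trace $w$, and choose $z\in R$ that minimizes $|B\cdot z|$. As $B\cdot vz\subseteq B\cdot z$, equality holds whenever $vz\in R$. The states of the graph $G_R$ are the sets $B\cdot zw$ with $zw\in R$, each labelled by the common label of its elements. Its edges are $B\cdot zw\to B\cdot zwa$ for $zwa\in R$. Then:
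\begin{enumerate}
\item[(G1)] $G_R$ is strongly connected, and the traces of its paths form $R$;
\item[(G2)] different successors of a state have different labels;
\item[(G3)] all paths with trace $z$ end in the same state, namely $B\cdot z$.
\end{enumerate}
For (G1), note that any $v,v'\in R$ can be joined into a word $vwv'\in R$. We fix one pair $(G_R,z)$ for each $R$. This can be done effectively, as equality of regular languages is decidable.

A \emph{configuration} is a pair $(u,g)$ of a finite word and a state of $G_R$. Let $\sim$ be the least equivalence relation with
\[(u,g)\sim(uL(g),g')\qquad\text{for every word $u$ and edge } g\to g'.\]
This is the reachability relation of a pushdown system with stack $u$. The configurations reachable from a given one in a pushdown system form an effectively regular set~\cite{BEM}. So $\sim$ is decidable, and for each class $C$ and state $g$ the language $\{u\mid(u,g)\in C\}$ is regular.

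\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item[(i)] Let $s$ be a state of a BSCC $B'$ with $z\in R_{B'}\subseteq R$. One can compute a state $g$ of $G_R$ such that every run $\rho$ from $s$ has the same trace as some run $\hat\rho$ from $g$. If $R_{B'}=R$ and $\rho$ is generic, then so is $\hat\rho$.
\item[(ii)] If $\rho,\rho'$ are runs of $G_R$, and $uL(\rho)=u'L(\rho')$ contains $z$ infinitely often, then $(u,\rho[0])\sim(u',\rho'[0])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a path of $B'$ that ends in $s$ and has a trace of the form $zw$. By (G1)--(G3), this trace occurs in $G_R$, and all paths carrying it end in the same state $g$. If $L(s)v$ is the trace of a path from $s$, then $zwv\in R$, so $L(s)v$ is the trace of a path from $g$. By (G2), the paths obtained from the prefixes of $\rho$ form a run $\hat\rho$.

Suppose that $R_{B'}=R$ and $\rho$ is generic. Extend any path $\pi$ of $G_R$ backwards to a path $\pi_1\pi_2\pi$ with $L(\pi_1)=z$. Its trace is in $R_{B'}$, so it occurs infinitely often in $L(\rho)$. At each occurrence $\hat\rho$ follows $\pi_2\pi$, by (G3) and (G2).

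(ii) At the end of a sufficiently late occurrence of $z$, both runs are in the same state, by (G3). Both configurations are equivalent to the configuration at that position.
\end{proof}

\begin{definition}[Fate]
Let a generic run have the stem $\pi s$, where $s$ lies in the BSCC $B'$. Its \emph{fate} is the pair $(R,C)$, where $R=R_{B'}$ and $C$ is the class of $(L(\pi),g)$, with $g$ from Lemma~\ref{lem:cover}(i).
\end{definition}

By Lemma~\ref{lem:cover}(ii), the fate depends only on the trace of the run.

\begin{example}
Let the BSCC have two states, labelled $a$ and $b$, and all four edges. Then $R=\{a,b\}^+$, and $C$ records the trace up to and including the first letter of its longest suffix in $\{a,b\}^\omega$.
\end{example}

\begin{theorem}\label{thm:fate}
Two generic runs, of any two graphs over $\Sigma$, have the same fate if and only if their traces belong to the same fork-free languages.
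\end{theorem}
\begin{proof}
Let $K$ be fork-free. By Lemma~\ref{lem:zo}, the truth value of $uL(\rho)\in K$ is the same for all generic runs $\rho$ from a state $g$ of $G_R$. Call it $\chi(u,g)$. For an edge $g\to g'$, putting $g$ in front of a generic run from $g'$ shows that $\chi(u,g)=\chi(uL(g),g')$. So $\chi$ is constant on each class $C$. By Lemma~\ref{lem:cover}(i), this constant decides membership in $K$ for every generic run with fate $(R,C)$.

Conversely, suppose that the fates differ. If their first components differ, then for some word $v$ the language ``$v$ occurs infinitely often'' separates the traces. This language is fork-free, because $u(xy)^\omega$ and $u(yx)^\omega$ have a common suffix. Otherwise the fates are $(R,C)$ and $(R,C')$ with $C\ne C'$. Consider the $\omega$-regular language
\[K_C=\{uL(\rho)\mid \rho\text{ a run of }G_R,\ (u,\rho[0])\in C,\ z\text{ occurs infinitely often in }L(\rho)\}.\]
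It contains the first trace by Lemma~\ref{lem:cover}(i), and not the second by Lemma~\ref{lem:cover}(ii).

It remains to show that every derivative $u^{-1}K_C$ is settled. Let $s$ lie in a BSCC $B'$ of an arbitrary graph, and suppose that $uL(\rho)\in K_C$ for one generic run $\rho$ from $s$. The words occurring infinitely often in $uL(\rho)$ form $R_{B'}$, so $z\in R_{B'}\subseteq R$. Take $g$ from Lemma~\ref{lem:cover}(i). By Lemma~\ref{lem:cover}(ii), $(u,g)\in C$. The trace of every generic run from $s$ is a trace from $g$ with infinitely many occurrences of $z$, and so it lies in $u^{-1}K_C$.
\end{proof}

\subsection{Stopping rules}\label{ssec:stop}

For the rest of Section~\ref{sec:pos}, $\Lc$ is either $\FF$ or a logic $\TL(K_1,\dots,K_r)$ in which no $K_i$ has an initial fork. Constants in the $O$-notation may depend on the $K_i$. The \emph{type} of a run is the set of languages in $\Lc(\Sigma)$ that contain its trace. We write $\mathfrak M(n,p)$ for the set of chains over $\Sigma$ with at most $n$ states whose nonzero transition probabilities are at least $p$.

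\begin{lemma}\label{lem:stop}
Every graph has a computable stopping time $\theta$, finite on generic runs, such that:
\begin{enumerate}
\item[(i)] the prefix $\rho[0]\cdots\rho[\theta]$ of a generic run determines its type;
\item[(ii)] it is decidable whether two such prefixes, possibly from different graphs, determine the same type;
\item[(iii)] $1+\Ex\theta\le H$ for all chains in $\mathfrak M(n,p)$, where $H\ge1/p$ is computable from $n,p$ and $\log H=O(n\log(2/p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\FF$ take $\theta=\theta_0$ and $H=1+np^{-n}$, and use Theorem~\ref{thm:fate} and~\eqref{eq:hit}.

In the other case, let $K_i$ be given by an automaton $\Ac_i$. Let $k$ bound the sizes of these automata and $d$ the arities. A \emph{test} $(i,q,\lambda)$ consists of an index $i$, a state $q$ of $\Ac_i$, and a labelling $\lambda$ of the recurrent states by letters of $\Ac_i$. It asks whether $\Ac_i$ accepts $\lambda(\rho_{\ge\theta_0})$ from $q$. By Lemma~\ref{lem:sweep}, on a generic run its outcome is known once the corresponding lift enters a BSCC. Let $\theta\ge\theta_0$ be the first time at which this has happened for all tests. There are at most $rk2^{dn}$ tests, so~\eqref{eq:hit} gives (iii) with
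\[H=1+np^{-n}+rk2^{dn}\cdot nk\,p^{-nk}.\]

For (i) we prove, by induction on a formula, that on generic runs
\begin{itemize}
\item its truth value at a position $t\ge\theta_0$ is a function of the state $\rho[t]$;
\item its truth values before $\theta_0$ are determined by the prefix up to $\theta$.
\end{itemize}
Letters and Boolean connectives are immediate. For a formula $K_i(\varphi_1,\varphi_2,\dots)$, the truth values of the arguments define a labelling $\lambda$ of the recurrent states. At $t\ge\theta_0$ the formula holds if and only if $\lambda(\rho_{\ge t})\in K_i$. This depends only on $\rho[t]$, since $K_i$ is settled. At $t<\theta_0$ it holds if and only if $u\lambda(\rho_{\ge\theta_0})\in K_i$, for a word $u$ determined by the prefix. This is the outcome of the test $(i,q_{\mathrm{init}}\cdot u,\lambda)$.

For (ii), let $V$ be the disjoint union of the recurrent states of the two graphs and the positions before $\theta_0$ in the two prefixes. Each formula defines a subset of $V$. The induction above computes this subset from the subsets defined by the immediate subformulae. As $V$ is finite, we can compute all definable subsets by saturation. The types agree if and only if none of them separates the starting points of the two prefixes.
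\end{proof}

\begin{lemma}\label{lem:lip}\leavevmode
\begin{enumerate}
\item[(i)] If $\Mc\in\mathfrak M(n,p)$ and $\Mc'$ has the same graph, then $\D_\Lc(\Mc,\Mc')\le H\|\Mc-\Mc'\|$.
\item[(ii)] $\D_\Lc(\Mc_1,\Mc_2)$ is the total variation distance between the distributions of types in $\Mc_1$ and $\Mc_2$. For given chains with rational probabilities, it can be computed to any precision.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Couple the two runs step by step, optimally for as long as they agree. They first disagree at a given time $t$ with $t\le\theta$ with probability at most $\pr_\Mc(\theta\ge t)\|\Mc-\Mc'\|$. The sum over $t\ge0$ is at most $H\|\Mc-\Mc'\|$. Generic runs that agree up to $\theta$ have the same type.

(ii) Generic runs have countably many types. Each language of $\Lc$ is a union of types, which gives ``$\le$''. For ``$\ge$'', take finitely many types that carry all but $\varepsilon$ of the mass in both chains. Some Boolean combination of languages from $\Lc$ selects, among these types, exactly those that are more likely in $\Mc_1$. It attains the total variation distance up to $2\varepsilon$.

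To compute the distance within $\varepsilon$, enumerate prefixes up to $\theta$ until they have mass at least $1-\varepsilon$ in each chain, and group them using Lemma~\ref{lem:stop}(ii).
\end{proof}

With Theorem~\ref{thm:fate}, this gives the distance of the largest logic explicitly:
\[\D_{\FF}(\Mc_1,\Mc_2)=\frac12\sum_{(R,C)}\big|\pr_{\Mc_1}(\text{the fate is }(R,C))-\pr_{\Mc_2}(\text{the fate is }(R,C))\big|.\]

\subsection{The algorithm}\label{ssec:alg}

The algorithm first computes a finite test suite of languages that nearly attains the distance on all of $\mathfrak M(n,p)$. It then estimates the probabilities of these languages.

\begin{theorem}\label{thm:alg}
There is an algorithm with trace access that estimates $\D_\Lc$ from
\[N=O\Big(\delta^{-2}\big(n^3\log(2/p)+n^2\log(2/\delta)+n\log|\Sigma|+\log(2/\alpha)\big)\Big)\]
traces of each chain, whose length is fixed in advance. With the same confidence it also outputs chains $\widehat\Mc_i$ with $\D_\Lc(\Mc_i,\widehat\Mc_i)\le\delta$ for $i=1,2$.
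\end{theorem}
\begin{proof}
Let $\varepsilon=\delta/13$ and $J=\lceil nH/\varepsilon\rceil$. Let $\mathfrak N$ be the set of chains with at most $n$ states in which all probabilities are multiples of $1/J$. Up to renaming of states,
\[|\mathfrak N|\le n|\Sigma|^n(J+1)^{n^2+n}.\]
Round each probability of $\Mc_i$ up or down to a multiple of $1/J$, keeping all sums equal to $1$. Since $1/J\le p$, this does not change the graph. By Lemma~\ref{lem:lip}(i), the resulting chain $\Nc_i\in\mathfrak N$ satisfies $\D_\Lc(\Mc_i,\Nc_i)\le\varepsilon$.

\medskip\noindent\textbf{The test suite.}
For each pair $\Nc,\Nc'\in\mathfrak N$, find $K\in\Lc(\Sigma)$ with
\[|\pr_\Nc(K)-\pr_{\Nc'}(K)|\ge\D_\Lc(\Nc,\Nc')-\varepsilon.\]
This is effective. The distance can be approximated by Lemma~\ref{lem:lip}(ii), the probability of an $\omega$-regular language is computable from the product, and $\Lc(\Sigma)$ can be enumerated (for $\FF$, by Theorem~\ref{thm:dec} below). Let $\mathcal T$ be the set of these at most $|\mathfrak N|^2$ languages.

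\medskip\noindent\textbf{Sampling.}
Let $K\in\mathcal T$ have an automaton with $k$ states. Put $m=nk$ and $T=jm$, where $(m+1)(1-p^m)^j\le\varepsilon$. By~\eqref{eq:hit}, with probability at least $1-\varepsilon$, the product run is in a BSCC at time $T$ and visits all of it between times $T$ and $2T$. In that case the automaton states seen in this period are exactly those seen infinitely often. So a finite trace decides membership in $K$ with error probability at most $\varepsilon$.

By Hoeffding's inequality, $N=O(\varepsilon^{-2}\log(2|\mathcal T|/\alpha))$ sufficiently long traces yield estimates $\hat p_i(K)$ such that, with probability at least $1-\alpha$,
\[|\hat p_i(K)-\pr_{\Mc_i}(K)|\le2\varepsilon\qquad\text{for all }K\in\mathcal T\text{ and } i=1,2.\]
This value of $N$ has the stated order. Assume from now on that these bounds hold.

\medskip\noindent\textbf{Output.}
Let $D=\D_\Lc(\Mc_1,\Mc_2)$ and $\widehat D=\max_{K\in\mathcal T}|\hat p_1(K)-\hat p_2(K)|$. Clearly $\widehat D\le D+4\varepsilon$. The language chosen for $\Nc_1,\Nc_2$ separates these two chains by at least $D-3\varepsilon$, and hence separates $\Mc_1,\Mc_2$ by at least $D-5\varepsilon$. So $\widehat D\ge D-9\varepsilon$, and the interval $[\widehat D-4\varepsilon,\widehat D+9\varepsilon]$ contains $D$.

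Let $\widehat\Mc_i\in\mathfrak N$ minimize $\max_{K\in\mathcal T}|\pr_{\widehat\Mc_i}(K)-\hat p_i(K)|$. The minimum is at most $3\varepsilon$, as $\Nc_i$ shows. Therefore $\widehat\Mc_i$ and $\Nc_i$ differ by at most $6\varepsilon$ on $\mathcal T$. By the choice of $\mathcal T$ their distance is at most $7\varepsilon$, and so $\D_\Lc(\Mc_i,\widehat\Mc_i)\le8\varepsilon$.
\end{proof}

\section{Consequences and Discussion}\label{sec:disc}

\subsection{Topology}

Some classes of interest are not logics, for example the cones that define the finite-trace distance. For them the border is topological, in the spirit of the criterion of Dembo and Peres~\cite{DP} for hypothesis testing.

\begin{theorem}\label{thm:crit}
For every class $\Lc$ of measurable languages over $\Sigma$, the following are equivalent: (i) $\D_\Lc$ is continuous; (ii) a procedure with trace access estimates $\D_\Lc$; (iii) a procedure with state access estimates $\D_\Lc$.
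\end{theorem}
\begin{proof}
By Lemma~\ref{lem:disc}, each of (ii) and (iii) implies (i). Assume (i), and fix $n,p,\delta$. We claim that for some $k$, any two chains in $\mathfrak M(n,p)$ whose probabilities of all prefixes of length at most $k$ agree within $1/k$ are at distance at most $\delta/4$.

Otherwise take a counterexample for each $k$. There are finitely many graphs, and the chains in $\mathfrak M(n,p)$ with a given graph form a compact set. So along a subsequence both chains keep their graphs and converge. The two limits have the same trace distribution, and hence distance $0$. This contradicts continuity and the triangle inequality.

The procedure estimates these prefix probabilities within $1/(2k)$. For each input it picks a chain in $\mathfrak M(n,p)$ that matches the estimates within $1/(2k)$. It outputs the interval of radius $\delta/2$ around the distance of the two chosen chains. This proves (ii), and Lemma~\ref{lem:explore} gives (iii).
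\end{proof}

In particular, every subclass of $\FF$ can be estimated by a procedure. So, computability aside, a logic closed under derivatives is estimable exactly when it is fork-free.

\subsection{Logic}

\noindent\textbf{Positive result for $\LTL(\F,\G)$ and beyond.}
The words $u(xy)^\omega$ and $u(yx)^\omega$ have the same factors of length two whenever $x[0]=y[0]$. Hence $\F\varphi$, $\X\F\varphi$ and $\F(\varphi\wedge\X\psi)$ are fork-free modalities. So is every prefix-independent modality. So is Wolper's modality ``$\varphi$ holds at all even positions'', as one sees from $u(xxyy)^\omega$ and $u(yyxx)^\omega$. Any finite combination of these, nested to any depth, is estimable.

\smallskip
\noindent\textbf{Negative result for $\X$ and $\U$.}
Both operators have initial forks. Among the logics generated by subsets of $\{\X,\U,\F,\G\}$, the estimable ones are therefore exactly those inside $\LTL(\F,\G)$.

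There is no smallest inestimable logic. A language in both $\LTL(\X)$ and $\LTL(\U)$ is clopen and stutter-invariant. It contains $aw$ if and only if it contains $a^kw$ for all large $k$, that is, if and only if it contains $a^\omega$. So the intersection of these two inestimable logics only tests the first letter.

\smallskip
\noindent\textbf{The hypotheses are needed.}
For each $k$, the modality $\F(\varphi\wedge\X^k\psi)$ is settled, although it has a fork when $k\ge2$. By Theorem~\ref{thm:main}(c), finitely many of these modalities generate an estimable logic. All of them together do not: on chains that mark position $0$ by a fresh letter, they express every $\X^k a$. Thus (b) needs closure under derivatives, and (c) needs finitely many modalities.

\subsection{Automata}

\noindent\textbf{Deciding the border.}
Every $\omega$-regular language can be effectively given by a deterministic parity automaton, which accepts if the largest priority seen infinitely often is even.

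\begin{theorem}\label{thm:dec}
The language of a deterministic parity automaton has a fork if and only if there are a reachable state $q$, states $q_0,q_1$, and nonempty words $x,y$ with the same first letter, such that
\begin{itemize}
\item $q\cdot x=q_1$ and $q\cdot y=q_0$;
\item both $x$ and $y$ fix $q_0$ and $q_1$;
\item $x^\omega$ and $y^\omega$ are accepted from $q_1$ and rejected from $q_0$.
\end{itemize}
It has an initial fork if and only if this holds with $q$ the initial state. Both conditions can be decided in nondeterministic logarithmic space.
\end{theorem}
\begin{proof}
Given the pattern, all words of $\{x,y\}^\omega$ are accepted from $q_1$ and rejected from $q_0$, because the largest recurring priority is that of one of the two loops. This yields a fork.

Conversely, let $(u,x,y)$ be a fork and $q=q_{\mathrm{init}}\cdot u$. Choose $v\in\{x,y\}^+$ whose action on the states has an image $I$ of least size. Choose $j\ge1$ such that $x'=(xv)^j$ and $y'=(yv)^j$ act idempotently. Their images are contained in $I$, and so equal $I$ by minimality. Being idempotent, both fix $I$ pointwise. Then $x',y'$, $q_1=q\cdot x'$ and $q_0=q\cdot y'$ form the pattern; the acceptance conditions follow from the fork property.

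To find the pattern, guess the three states and the first letter. Then guess $x$ and $y$ letter by letter, storing three current states and two maximal priorities.
\end{proof}

\noindent\textbf{Positive result for permutation automata.}
Suppose that every letter permutes the states of a Muller automaton. Given $x,y$, choose $j\ge1$ such that $x^j$ and $y^j$ act as the identity. On $u(x^jy^j)^\omega$ and $u(y^jx^j)^\omega$ the automaton visits the same states infinitely often, so its language is fork-free. The model learned in Theorem~\ref{thm:alg} for $\FF$ is therefore accurate for all such automata, of any size.

\subsection{Frequency Estimation}

With state access, counting transitions already gives a model that is accurate on all of $\FF$. Suppose that we have $N$ independent stems of $\Mc$ and know the edges of the BSCCs they enter. This information can be obtained with any desired confidence from $p$ alone, by continuing the runs as in~\cite{SMC}.

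Let $\widehat\Mc$ consist of the visited non-recurrent states and the entered BSCCs. Its initial distribution and the rows of its non-recurrent states are the observed frequencies. The edges inside the BSCCs get arbitrary positive probabilities. Regard the initial choice as an edge from an extra state, and let $m$ be the number of edges of $\Mc$ that do not lie in a BSCC. Let $W$ be the total number of states on the $N$ stems, counted with multiplicity.

\begin{theorem}\label{thm:freq}
With probability at least $1-\alpha$,
\[\D_{\FF}(\Mc,\widehat\Mc)\le\sqrt{\frac{4m\ln(W+2)+2\ln(1/\alpha)}{N}}.\]
\end{theorem}
\begin{proof}
We use the likelihood argument of Barron and Cover~\cite{BC}. Let $P$ be the distribution of stems. A vector $c\in\mathbb N^m$ of edge counts defines transition frequencies (taken to be $0$ at states with no counts), and hence a sub-probability distribution $Q_c$ on the stems of $\Mc$. Put
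\[A_c=\sum_\pi\sqrt{P(\pi)Q_c(\pi)},\qquad w_c=\prod_e\frac1{(c_e+1)(c_e+2)},\]
so that $\sum_cw_c=1$. For fixed $c$, apply Markov's inequality to the square root of the likelihood ratio. It shows that the sample is at least as likely under $Q_c$ as under $P$ with probability at most $A_c^N$. By a union bound, with probability at least $1-\alpha$ this happens for no $c$ with $A_c^N<\alpha w_c$. The observed counts $c$ maximize the likelihood, so they then satisfy
\[A_c^N\ge\alpha w_c\ge\alpha(W+2)^{-2m}.\]

Every visited state reaches an entered BSCC along observed edges, so $\widehat\Mc$ has no other BSCCs. Hence $Q_c$ is the distribution of its stems, and a stem determines the same fate in both chains. The distance is thus at most the total variation distance between $P$ and $Q_c$, which is at most $\sqrt{1-A_c^2}\le\sqrt{2\ln(1/A_c)}$.
\end{proof}

The bound does not involve the size of the formulae, and depends on the running time of the chain only logarithmically. Up to the logarithm, its dependence on $m$ and $N$ is optimal. Indeed, for a chain that starts in one of $m$ differently labelled absorbing states, the task is to learn a distribution on $m$ points in total variation, which takes $\Omega(m/\delta^2)$ samples~\cite{DL}.

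\section{Conclusions and Future Work}\label{sec:concl}

For temporal logics with $\omega$-regular future modalities, forks separate the estimable distances from the inestimable ones. Without them, the distance is Lipschitz on each graph and can be estimated from polynomially many traces. With an initial fork, the total variation distance reappears. We leave open the classification of logics with past or non-regular modalities, where Theorem~\ref{thm:crit} applies to the resulting classes of languages but gives no syntactic criterion. It also remains to determine how long the traces must be when only labels are observed.

\appendix
\section{Proof from Section~\ref{sec:problem}}

\begin{lemma}\label{lem:explore}
Suppose that a procedure with trace access estimates $\D_\Lc$ from a sample whose size is fixed in advance by its parameters. Then so does some procedure with state access that is not given $n$. If the first is an algorithm, so is the second.
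\end{lemma}
\begin{proof}
Let $\varepsilon=\delta/8$ and $\gamma=\alpha/5$. We carry out two steps for each chain.

First, draw initial states and keep the set $I$ of those seen. Stop when $\lceil\varepsilon^{-1}\ln(2^{|I|}/\gamma)\rceil$ consecutive draws add nothing to $I$. The probability of stopping with $|I|=i$ and $\mu(I)<1-\varepsilon$ is at most $\gamma2^{-i}$. So $\mu(I)\ge1-\varepsilon$ with probability at least $1-\gamma$.

Second, in rounds $j=1,2,\dots$, draw $\lceil p^{-j}\ln(j2^j/\gamma)\rceil$ paths with $j$ states from each $s\in I$, by discarding simulations that start elsewhere. Stop if a round shows fewer than $j$ different states. This happens by round $|S|+1$. If at least $j$ states are reachable from $I$, then $j$ of them are reachable within $j-1$ steps, and round $j$ misses each of these with probability at most $\gamma/(j2^j)$. So with probability at least $1-\gamma$, the final $j$ bounds the number of states reachable from $I$.

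Conditioning a chain on starting in $I$ moves it by at most $\varepsilon$ in total variation, and the conditioned chain can be simulated by discarding runs. Apply the given procedure to the two conditioned chains, with width $\delta/2$, error probability $\gamma$, and the larger of the two bounds as $n$. It stops even if this bound is wrong. Enlarge its interval by $2\varepsilon$ on each side. The result has length at most $\delta$ and is wrong with probability at most $5\gamma=\alpha$.
\end{proof}

\end{document}
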